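% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification1200
\pagewidth{6.5 true in}
\pageheight{9.25 true in}
\NoBlackBoxes

\topmatter
\title
Counting imaginary quadratic fields by class number
\endtitle
\endtopmatter

\document

\noindent Let ${\Cal F}(h)$ count the imaginary quadratic fields whose class number is $h$. That this count is finite was conjectured by Gauss and proved by Heilbronn. Its individual values remain poorly understood, but Soundararajan [8] found their average order, and Lamzouri [7] later sharpened the error term. Both proofs detect the condition $h\le H$ with a smoothed Perron integral. To evaluate it they import three results of Granville and Soundararajan [5]: an asymptotic formula for complex moments of $L(1,\chi)$ of order nearly as large as $\log H$, an estimate for the frequency of small values of $L(1,\chi)$, and a large deviation estimate for random Euler products. The purpose of this note is to prove Soundararajan's theorem without any of these, by counting integers in residue classes.

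For a negative fundamental discriminant $-d$, write $\chi_{-d}$ for its Kronecker symbol and $h(-d)$ for its class number. If $d>4$ then $\pi h(-d)=\sqrt d\,L(1,\chi_{-d})$ by Dirichlet's formula, so that $h(-d)\le H$ precisely when
$$
d\le \pi^2H^2L(1,\chi_{-d})^{-2}.
$$
If $L(1,\chi_{-d})$ were periodic in $d$, this inequality would select an initial segment of each residue class, and we would only have to add up the lengths of the segments. Now the Euler product over $p\le \frac13\log H$ is periodic, with a period much smaller than $H^2$. It is also close to $L(1,\chi_{-d})$ for nearly all the relevant $d$, and these two facts are enough.

\proclaim{Theorem 1 (Soundararajan)} For every fixed $\epsilon>0$ and all large $H$,
$$
\sum_{h\le H}{\Cal F}(h)=\frac{3\zeta(2)}{\zeta(3)}H^2+O\Big(H^2(\log H)^{-\frac12+\epsilon}\Big).
$$
\endproclaim

At $H=2000$ the main term is about $16421193$, while a recent computation of Kimura [6] finds $16453493$ fields. The statement above is Theorem 1 of [8], with the same error term. The exponent $\frac12$ reflects the typical contribution of the primes that we discard. Our argument does not give Lamzouri's smaller error $O(H^2(\log\log H)^3/\log H)$, nor the separate bound for an individual ${\Cal F}(h)$ in [8].

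Apart from the class number formula, the divisor bound, and the elementary estimates $\prod_{p\le y}p\le 4^y$ and $\prod_{p\le y}(1+1/p)\ll\log y$, we quote two classical results. One is the P\'olya-Vinogradov inequality (Chapter 23 of [2]): every non-principal character $\chi$ modulo $q$, primitive or not, satisfies $\sum_{n\le x}\chi(n)\ll\sqrt q\log q$ uniformly in $x$. The other is Tatuzawa's theorem (Theorem 2 of [9]): given $0<\eta<\frac12$, the bound $L(1,\chi_{-d})>0.655\,\eta\, d^{-\eta}$ holds for all but at most one of the fundamental discriminants $-d$ with $d\ge\max(e^{1/\eta},e^{11.2})$. Some input of the second kind is unavoidable, since Theorem 1 contains Heilbronn's result. We follow [8] in using it only to discard very large discriminants.

The individual devices below are old. The study of the distribution of $L(1,\chi)$ through truncation goes back to Chowla and Erd\H{o}s [1], and was continued by Elliott [4]. Proposition 2.2 of [5], attributed there essentially to Elliott, approximates most values of $L(1,\chi)$ by short Euler products, using zero density estimates, high moments and the large sieve. We can afford a far larger exceptional set, so two moments of fixed order suffice, and these are bounded by the standard separation of squares from non-squares. The counting step is in the spirit of Dressler's elementary treatment [3] of the number of $n$ with $\varphi(n)\le x$. The local averages that produce the constant are those of [8], normalized differently.

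\demo{Proof of Theorem 1} We may assume that $\epsilon<\frac12$, and we allow implied constants to depend on $\epsilon$. Put
$$
X=H^2(\log H)^3,\qquad y=\tfrac13\log H,\qquad \delta=y^{-\frac12+\epsilon},\qquad P=\prod_{p\le y}p,
$$
and note that $P\le 4^y\le\sqrt H$.

Apply Tatuzawa's theorem with $\eta=1/\log H$. Since $X^\eta\le e^3$, every fundamental discriminant $-d$ with $d>X$, with at most one exception, satisfies
$$
h(-d)\gg \eta X^{\frac12-\eta}\gg H\sqrt{\log H},\qquad\text{and hence}\qquad h(-d)>H. \tag{1}
$$

Our next aim is to show that, for all but $O(H^2/\log H)$ of the fundamental discriminants $-d$ with $d\le X$,
$$
|R(d)-1|\le 3\delta,\qquad\text{where}\qquad R(d)=L(1,\chi_{-d})\prod_{p\le y}\Big(1-\frac{\chi_{-d}(p)}p\Big). \tag{2}
$$
For any positive integer $d$, and for $y\le U<V$, use the Jacobi symbol to define
$$
S_d(U,V)=\sum\Sb U<n\le V\\ (n,P)=1\endSb\frac1n\Big(\frac{-d}n\Big).
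$$
For each integer $k\ge1$ we claim that, summing over all positive integers $d\le X$,
$$
\sum_{d\le X}S_d(U,V)^{2k}\ll_k XU^{\frac12-k}+V^k\log V. \tag{3}
$$
Indeed, expanding the power gives terms $\frac1n\sum_{d\le X}\big(\frac{-d}n\big)$, where $n=n_1\cdots n_{2k}$ is odd and $U<n_i\le V$. If $n=m^2$ then $m>U^k$, and by the divisor bound each $m$ arises from $\ll_k m^{1/(2k)}$ tuples. So the squares contribute
$$
\ll_k X\sum_{m>U^k}m^{-2+\frac1{2k}}\ll XU^{\frac12-k}.
$$
If $n$ is not a square then $\big(\frac{\cdot}n\big)$ is a non-principal character modulo $n$, and by P\'olya-Vinogradov the term is $\ll n^{-1/2}\log n$. These terms contribute
$$
\ll_k(\log V)\Big(\sum_{\ell\le V}\ell^{-\frac12}\Big)^{2k}\ll_k V^k\log V,
$$
which proves (3).

Now fix $k=\lceil 3/\epsilon\rceil$ and put $Z=H^{1/k}$. When $-d$ is fundamental, $R(d)=\sum_n\psi(n)/n$, where $\psi$ is the non-principal character modulo $dP$ induced by $\chi_{-d}$. If $d\le X$, then P\'olya-Vinogradov and partial summation show that the terms $n>H^{3/2}$ contribute $\ll H^{-3/2}\sqrt{XP}\log H\ll H^{-1/5}$. The only $n\le y$ coprime to $P$ is $n=1$, and so
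$$
R(d)=1+S_d(y,Z)+S_d(Z,H^{\frac32})+O(H^{-\frac15}). \tag{4}
$$
By (3), and since $2k\epsilon\ge6$, the number of $d\le X$ with $|S_d(y,Z)|>\delta$ is
$$
\ll\delta^{-2k}\big(Xy^{\frac12-k}+H\log H\big)\le Xy^{\frac12-2k\epsilon}+y^kH\log H\ll\frac{H^2}{\log H}.
$$
By the second moment case of (3), the number of $d\le X$ with $|S_d(Z,H^{3/2})|>\delta$ is
$$
\ll\delta^{-2}\big(XH^{-\frac1{2k}}+H^{\frac32}\log H\big)\ll\frac{H^2}{\log H}.
$$
For the remaining discriminants (4) gives (2).

We turn to the count in residue classes. For a positive integer $d$ and an odd prime $p$, let $w_p(d)=\big(1-\frac1p\big(\frac{-d}p\big)\big)^2$ if $p^2\nmid d$, and let $w_p(d)=0$ if $p^2\mid d$. For the prime $2$ put
$$
w_2(d)=\cases
1/4&\text{if } d\equiv7\pmod 8,\\
9/4&\text{if } d\equiv3\pmod 8,\\
1&\text{if } d\equiv4\text{ or }8\pmod{16},\\
0&\text{otherwise.}
\endcases
$$
Thus $-d$ is fundamental exactly when no $w_p(d)$ vanishes, and in that case $w_p(d)=(1-\chi_{-d}(p)/p)^2$ for every $p$. The mean of $w_2$ modulo $16$ is $\frac18(\frac14+\frac94+1)=\frac12(1-2^{-3})$. For odd $p$, the mean of $w_p$ modulo $p^2$ is
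$$
\frac{p-1}{2p}\Big(\Big(1-\frac1p\Big)^2+\Big(1+\frac1p\Big)^2\Big)+\frac{p-1}{p^2}=1-\frac1{p^3}.
$$
The function $w(d)=\prod_{p\le y}w_p(d)$ is periodic modulo $q=4P^2\le4H$, and by the Chinese remainder theorem its mean is $\frac12\prod_{p\le y}(1-p^{-3})=1/(2\zeta(3))+O(y^{-2})$.

Let $H^2\le T\le10H^2$. Taking each class $a$ modulo $q$ in turn, we find that the number of positive integers $d$ with $d\le Tw(d)$ is
$$
\sum_{a=1}^q\Big(\frac{Tw(a)}q+O(1)\Big)=\frac T{2\zeta(3)}+O\Big(\frac{H^2}{y^2}\Big).
$$
Since $w(d)\le\prod_{p\le y}(1+1/p)^2\ll(\log y)^2$, all these $d$ are $\ll H^2(\log y)^2$, and in particular they lie below $X$. They also have $w(d)\ne0$, so $-d$ can fail to be fundamental only if $p^2\mid d$ for some $p>y$. This happens for $\ll H^2(\log y)^2\sum_{p>y}p^{-2}\ll\delta H^2$ of them. Therefore the number $N(T)$ of fundamental discriminants $-d$ with $d\le Tw(d)$ satisfies
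$$
N(T)=\frac T{2\zeta(3)}+O(\delta H^2). \tag{5}
$$

It remains to compare the two counts. For fundamental $-d$ with $d>4$, the class number formula says that $h(-d)\le H$ if and only if $dR(d)^2\le\pi^2H^2w(d)$. Put $T_\pm=\pi^2H^2(1\mp3\delta)^{-2}$. Whenever (2) holds, we then have
$$
d\le T_-w(d)\quad\Longrightarrow\quad h(-d)\le H\quad\Longrightarrow\quad d\le T_+w(d).
$$
The discriminants with $d>X$ contribute nothing to $N(T_\pm)$, and by (1) at most one of them has $h(-d)\le H$. Allowing for $d=3,4$ and for the exceptions to (2), we obtain
$$
N(T_-)-O\Big(\frac{H^2}{\log H}\Big)\le\sum_{h\le H}{\Cal F}(h)\le N(T_+)+O\Big(\frac{H^2}{\log H}\Big).
$$
As $T_\pm=\pi^2H^2+O(\delta H^2)$, it follows from (5) that both bounds equal $\pi^2H^2/(2\zeta(3))+O(\delta H^2)$. Since $\pi^2/2=3\zeta(2)$ and $\delta\ll(\log H)^{-\frac12+\epsilon}$, the proof is complete.
\enddemo

\Refs

\ref\no 1\by S. Chowla and P. Erd\H{o}s\paper A theorem on the distribution of the values of $L$-functions\jour J. Indian Math. Soc. (N.S.)\vol 15\yr 1951\pages 11--18\endref

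\ref\no 2\by H. Davenport\book Multiplicative number theory\bookinfo 2nd ed., Graduate Texts in Mathematics 74\publ Springer\yr 1980\endref

\ref\no 3\by R. E. Dressler\paper A density which counts multiplicity\jour Pacific J. Math.\vol 34\yr 1970\pages 371--378\endref

\ref\no 4\by P. D. T. A. Elliott\paper The distribution of the quadratic class number\jour Litovsk. Mat. Sb.\vol 10\yr 1970\pages 189--197\endref

\ref\no 5\by A. Granville and K. Soundararajan\paper The distribution of values of $L(1,\chi_d)$\jour Geom. Funct. Anal.\vol 13\yr 2003\pages 992--1028\endref

\ref\no 6\by I. Kimura\paper Imaginary quadratic fields of class number at most 2000\paperinfo preprint, arXiv:2610.21511\yr 2026\endref

\ref\no 7\by Y. Lamzouri\paper On the average of the number of imaginary quadratic fields with a given class number\paperinfo arXiv:1512.07134\yr 2015\endref

\ref\no 8\by K. Soundararajan\paper The number of imaginary quadratic fields with a given class number\jour Hardy-Ramanujan J.\vol 30\yr 2007\pages 13--18\endref

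\ref\no 9\by T. Tatuzawa\paper On a theorem of Siegel\jour Jap. J. Math.\vol 21\yr 1951\pages 163--178\endref

\endRefs

\enddocument
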